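\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\Mb}{\widetilde{M}_{\beta}}
\newcommand{\Mc}{\widetilde{M}^{\square}_{\beta}}
\newcommand{\var}{{\rm Var}}
\newcommand{\dd}{\,\text{\rm d}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Sharp derivative bounds]{Sharp derivative bounds for fractional maximal functions on the line and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp endpoint bounds for the derivative of the uncentered fractional maximal function. On the line, we strengthen an inequality of Carneiro and Madrid by replacing the total variation with the Wiener $p$-variation and the space $L^q$ with a Lorentz space $L^{q,r}$. We find all admissible exponents, and the best constant when $r\le q$. In every dimension $d\geq 2$, we find the best constant and all extremizers for the operator associated to cubes, when $d-\frac1{20}\le\beta<d$. For Euclidean balls, we show that the natural candidate is not an extremizer when $d\ge4$ and $\beta$ is close to $d$.
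\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical overview}
For $0\le\beta<d$, the uncentered fractional maximal function of $f\in L^1_{loc}(\R^d)$ is
\[
\Mb f(x)=\sup_{B\ni x}\,|B|^{\frac{\beta}{d}-1}\int_B|f(y)|\dd y,
\]
where $B$ runs over the closed Euclidean balls. Throughout the paper we write $q=d/(d-\beta)$. Our subject is the endpoint inequality
\begin{equation}\label{endpoint}
\big\|\nabla \Mb f\big\|_{L^q(\R^d)}\le C\,|Df|(\R^d).
\end{equation}

For $\beta=0$, the study of maximal functions in Sobolev spaces began with Kinnunen \cite{Ki}, and the endpoint problem was raised by Haj\l asz and Onninen \cite{HO}. On the line, \eqref{endpoint} is due to Tanaka \cite{Ta}, its sharp form with $C=1$ to Aldaz and P\'erez L\'azaro \cite{AP}, and its centered version to Kurka \cite{Ku}. Weigt \cite{W2} proved the analogue for uncentered cubes in all dimensions, and the recent preprints \cite{OA, Lo} treat centered operators for $d\ge2$. The best constant in the one-dimensional $L^p$-derivative inequality, $1<p<\infty$, was found by Liao, Madrid and Palsson \cite{LMP}.

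The fractional theory started with Kinnunen and Saksman \cite{KS}, whose results imply \eqref{endpoint} when $\beta\ge1$. The first endpoint result for $0<\beta<1$ is the theorem of Carneiro and Madrid \cite[Theorem 1]{CM}: if $f:\R\to\R$ has bounded variation and $\Mb f\not\equiv\infty$, then $\Mb f$ is absolutely continuous and
\begin{equation}\label{CM}
\big\|(\Mb f)'\big\|_{L^q(\R)}\le 8^{1/q}\,\var(f).
\end{equation}
They also asked for the best constant. After work on radial functions \cite{LM, BM} and on lacunary and smooth variants \cite{BRS}, Weigt \cite{W1} established \eqref{endpoint} and its centered version for all $d$ and all $0<\beta<d$. His covering arguments do not identify the best constant. Sharp fractional inequalities have been obtained on several families of finite graphs \cite{LLW, LZ}. We are not aware of a sharp form of \eqref{endpoint} on $BV(\R^d)$, for balls or for cubes, in any dimension $d\ge2$.

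We address two questions left open by these works.

\smallskip

\noindent{\bf Question A.} How far can one weaken the norm on the right of \eqref{CM} and strengthen the norm on the left, and what are the best constants?

\smallskip

\noindent{\bf Question B.} In dimension $d\geq 2$, is the best constant in the endpoint inequality attained by the characteristic function of one of the sets over which the averages are taken?

\subsection{Main results}

\subsubsection{The real line}
For $1\le p<\infty$, the {\it Wiener $p$-variation} of $f:\R\to\R$ is
\[
V_p(f)=\sup_{x_1<\dots<x_N}\Big(\sum_{n=1}^{N-1}|f(x_{n+1})-f(x_n)|^p\Big)^{1/p}.
\]
It is non-increasing in $p$, and $V_1=\var$. It differs from the Riesz variation used in \cite{CM}: for $p>1$, a function with $V_p(f)<\infty$ may have jumps or be nowhere differentiable. If $g^*$ is the decreasing rearrangement of $|g|$, we set
\[
\|g\|_{L^{q,r}}=\Big(\int_0^\infty\big(t^{1/q}g^*(t)\big)^r\,\frac{\dd t}{t}\Big)^{1/r},
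\]
with the usual change for $r=\infty$. These spaces increase with $r$, and $L^{q,q}=L^q$. We write $\mathrm B(\cdot,\cdot)$ for Euler's beta function.

\begin{theorem}\label{Thm1}
Let $0<\beta<1$ and $q=1/(1-\beta)$.
\begin{enumerate}
\item[(i)] Let $1\le p\le r\le q$. If $f:\R\to\R$ satisfies $V_p(f)<\infty$ and $\Mb f\not\equiv\infty$, then $\Mb f$ is absolutely continuous and
\begin{equation}\label{main1}
\big\|(\Mb f)'\big\|_{L^{q,r}(\R)}\le 2^{\frac1q-\frac1p}\,(1-\beta)\,\mathrm B\big(\tfrac rq,r\big)^{1/r}\;V_p(f).
\end{equation}
Equality holds when $f$ is the characteristic function of a bounded interval of positive length.

\smallskip

\item[(ii)] Let $1\le p<\infty$ and $1\le r\le\infty$. An inequality $\|(\Mb f)'\|_{L^{q,r}}\le C\,V_p(f)$ holds for all such $f$ if and only if $p\le\min\{q,r\}$.
\end{enumerate}
\end{theorem}

The choices $p=r=q$ and $p=r=1$ give the sharp inequalities
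\[
\big\|(\Mb f)'\big\|_{L^q}\le(1-\beta)^{2-\beta}\,V_q(f)
\qquad\text{and}\qquad
\big\|(\Mb f)'\big\|_{L^{q,1}}\le 2^{-\beta}\,\var(f).
\]
The first already implies \eqref{CM}. In the second, $L^{q,1}$ is the smallest possible rearrangement invariant Banach function space (see \S\ref{necessity}).

\subsubsection{Operators associated to cubes}
By a {\it cube} we mean a closed cube with sides parallel to the axes, and $\ell(Q)>0$ denotes its side length. Let
\[
\Mc f(x)=\sup_{Q\ni x}\,\ell(Q)^{\beta-d}\int_Q|f(y)|\dd y.
\]
For $d=1$ this is $\Mb$. Cubes are the balls of the norm $|\cdot|_\infty$, so we measure gradients in the dual norm:
\[
|\nabla u|_1=\sum_{j=1}^d|\partial_ju|,\qquad \var(f)=\sum_{j=1}^d|D_jf|(\R^d).
\]
Our principal result answers Question B for this operator, on a range of $\beta$ whose length does not depend on the dimension.

\begin{theorem}\label{Thm2}
Let $d\ge2$, $d-\frac1{20}\le\beta<d$ and $q=d/(d-\beta)$. If $f\in BV(\R^d)$, then $\Mc f$ is weakly differentiable and
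\begin{equation}\label{main2}
\big\|\,|\nabla\Mc f|_1\big\|_{L^q(\R^d)}\le\frac{d-\beta}{2d}\left(2d\int_1^\infty\frac{(2\rho-1)^{d-1}}{\rho^{q+d}}\dd\rho\right)^{1/q}\var(f).
\end{equation}
Equality holds if and only if $f$ is a.e. equal to a constant multiple of the characteristic function of a cube.
\end{theorem}

For $d=1$, the constant in \eqref{main2} becomes the one in \eqref{main1} with $p=1$ and $r=q$. The maximal function of an extremizer has gradient parallel to a coordinate axis almost everywhere. Hence Theorem \ref{Thm2} is unchanged if the Euclidean norm of the gradient is used on the left.

\subsubsection{Euclidean balls}
For balls, the answer to Question B can be negative.

\begin{theorem}\label{Thm3}
Let $d\ge4$. There is $\beta_d<d$ such that, for $\beta_d<\beta<d$, characteristic functions of balls do not attain the best constant in \eqref{endpoint}.
\end{theorem}

We do not determine the Euclidean constant. Nor do we expect the number $\frac1{20}$ in Theorem \ref{Thm2} to be optimal. Cubes give equality in \eqref{main2} whenever $d-1\le\beta<d$, and we have not been able to settle the following.

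\smallskip

\noindent{\bf Question C.} For $d\geq2$, does \eqref{main2} hold for all $d-1\le\beta<d$?

\smallskip

Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3} are proved in Sections \ref{Sec2}, \ref{Sec3} and \ref{Sec4}. Several ingredients come from earlier work. The pointwise bound \eqref{slope} goes back to \cite{KS}. The decomposition of the line by strings of local maxima is that of \cite{CM}, and differentiating along an optimal interval is a standard device (see \cite{LM, LMP}). Cubes that cannot be improved by enlargement, and the control of $\sum\ell(Q)^{-1}\int_Q f$ by the variation for such cubes, appear in Weigt's work \cite{W1}. The main new step in higher dimensions is a pair of estimates, Lemmas \ref{cost} and \ref{gain}. They show that letting the optimal cubes slide increases $\var(f)$ faster than it can increase the left side of \eqref{main2}.

\section{Proof of Theorem \ref{Thm1}}\label{Sec2}

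\subsection{Preliminaries}\label{prelim}
This subsection applies to all $d\ge1$ and $0<\beta<d$. From now on we write
\[
\gamma=d-\beta=d/q.
\]
H\"older's inequality gives
\begin{equation}\label{unif}
\big|\Mc f-\Mc g\big|\le\|f-g\|_{L^{d/\beta}}\qquad\text{for } f,g\in L^{d/\beta}(\R^d).
\end{equation}

Let $f\ge0$ be bounded, compactly supported and not a.e. zero. Put
\[
u=\Mc f,\qquad\mu(A)=\int_Af,\qquad G(Q)=\mu(Q)\,\ell(Q)^{-\gamma}.
\]
Since $G(Q)\le\min\{\|f\|_\infty\,\ell(Q)^\beta,\ \|f\|_1\,\ell(Q)^{-\gamma}\}$, the positive function $u$ is bounded and vanishes at infinity, and each $x$ lies in a cube with $G(Q)=u(x)$. We call such a cube {\it optimal} at $x$.

A cube $Q$ is {\it stable} if $G(Q')\le G(Q)$ for all cubes $Q'\supset Q$. Optimal cubes are stable. A stable cube meets the support of $f$. If the support has diameter $D$, the side $\ell$ of a stable cube therefore satisfies $\|f\|_\infty\ell^\beta\ge\|f\|_1(\ell+D)^{-\gamma}$. So the sides of stable cubes are bounded below by a positive constant.

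Let $Q$ be optimal at $x$, with side $\ell$. Some cube of side $\ell+|y-x|_\infty$ contains $Q$ and $y$, so
\begin{equation}\label{cone}
u(y)\ge u(x)\big(1+|y-x|_\infty/\ell\big)^{-\gamma}.
\end{equation}
It follows that $u$ is Lipschitz and that, at points of differentiability,
\begin{equation}\label{slope}
|\nabla u(x)|_1\le\gamma\,u(x)/\ell.
\end{equation}

Finally, let $Q_0=[-\frac12,\frac12]^d$ and $\gamma\le1$. Then
\begin{equation}\label{model}
\Mc\chi_{Q_0}(x)=\rho^{-\gamma},\qquad\text{where }\rho=\max\{1,|x|_\infty+\tfrac12\}.
\end{equation}
Indeed, some cube of side $\rho$ contains $Q_0$ and $x$, and larger cubes give smaller values. A cube of side $\ell<\rho$ containing $x$ meets $Q_0$ in measure at most $(\ell-\rho+1)_+\le\ell/\rho\le(\ell/\rho)^\gamma$.

\subsection{Step functions}
Let $d=1$, so that $\gamma=1/q$, and let $1\le p\le r\le q$. We use three properties of $\|\cdot\|_{L^{q,r}}$ in this range.
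\begin{enumerate}
\item[(L1)] It is a rearrangement invariant Banach function norm \cite[Chapter 4, Theorem 4.3]{BS}.
\item[(L2)] If $\int_0^tg_1^*\le\int_0^tg_2^*$ for all $t>0$, then $\|g_1\|_{L^{q,r}}\le\|g_2\|_{L^{q,r}}$ \cite[Chapter 2, \S4]{BS}.
\item[(L3)] If the $g_j$ have disjoint supports, then $\|\sum g_j\|_{L^{q,r}}^p\le\sum\|g_j\|_{L^{q,r}}^p$.
\end{enumerate}
The last one follows from the formula $\|g\|_{L^{q,r}}^r=q\int_0^\infty s^{r-1}|\{|g|>s\}|^{r/q}\dd s$, since $r/q\le1$ and $p/r\le1$.

Assume that $f\ge0$ is a compactly supported step function, not a.e. zero. If $f$ is constant on $(x_1,x_2)$ and $x_1<x<x_2$, then $u(x)\le\max\{u(x_1),u(x_2)\}$. This is because an interval $I\ni x$ either contains one of $x_1,x_2$ or satisfies $G(I)\le G([x_1,x_2])$. Hence $u$ is piecewise monotone, with finitely many pieces. There are therefore points
\[
-\infty=c_0<a_1\le b_1<c_1<\dots<a_n\le b_n<c_n=\infty
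\]
such that $u$ is non-decreasing on $(c_{j-1},b_j]$ and non-increasing on $[a_j,c_j)$, and $[a_j,b_j]$ is the set where $u$ attains its maximum over $(c_{j-1},c_j)$.

An interval that is optimal at $b_j$ lies in $[a_j,b_j]$, because $u\ge u(b_j)$ on it. Thus $\ell_j:=b_j-a_j>0$, and there is $y_j\in(a_j,b_j)$ with
\begin{equation}\label{height}
f(y_j)\ge m_j:=u(b_j)\,\ell_j^{-\beta}.
\end{equation}
Let $\lambda_j^-$ and $\lambda_j^+$ be the minima of $f$ on $(c_{j-1},a_j)$ and on $(b_j,c_j)$, respectively. Put
\[
A_j^\pm=m_j-q\lambda_j^\pm,\qquad \psi(t)=\gamma(1+t)^{-1-\gamma}.
\]

\begin{lemma}\label{major}
We have $A_j^+>0$, and every set $E\subset(b_j,c_j)$ of finite measure satisfies
\[
\int_E|u'|\le A_j^+\int_0^{|E|}\ell_j^{-\gamma}\,\psi(t/\ell_j)\dd t.
\]
The same holds on $(c_{j-1},a_j)$ with $A_j^-$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $(b_j,c_j)$. We drop the index $j$ and the sign $+$. Let $x\in(b,c)$ be a point of continuity of $f$ with $u'(x)<0$, and let $I$ be optimal at $x$. Since $u\ge u(x)$ on $I$, we have $I=[z,x]$ for some $z<x$.

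\smallskip

\noindent{\it Step 1.} We show that $z\le a$. Suppose that $z>a$, so that $u(z)>u(x)$. There is an interval $I'=[z',w]$ with $z'<z\le w$ and $G(I')\ge u(z)$. To find it, take optimal intervals at points $y\in(a,z)$ tending to $z$. If one of them contains $z$, we use it. Otherwise they all lie to the left of $z$, their lengths are bounded above and below, and we take a limit.

Since $G(I')>u(x)$, we have $w<x$. Since $z\in I\cap I'$, we have $\mu(I\cap I')\le u(z)|I\cap I'|^\gamma$. By the concavity of $t^\gamma$,
\[
\mu(I'\setminus I)\ge u(z)\big(|I'|^\gamma-|I\cap I'|^\gamma\big)>u(x)\big(|I\cup I'|^\gamma-|I|^\gamma\big).
\]
This gives $G(I\cup I')>u(x)$, a contradiction.

\smallskip

\noindent{\it Step 2.} The function $s\mapsto G([z,s])$ touches $u$ from below at $s=x$. By Step 1, $|I|\ge x-a\ge\ell$. Therefore
\begin{equation}\label{ode}
0<-u'(x)=\frac{\gamma}{|I|}\big(u(x)-qf(x)|I|^\beta\big)\le\frac{\gamma}{x-a}\big(u(x)-q\lambda\ell^\beta\big).
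\end{equation}
Such points $x$ exist, since $u$ is not constant on $[b,c)$. As $u(x)\le m\ell^\beta$, we get $A>0$.

We may assume that \eqref{ode} holds at every point of $E$. Let
\[
e(x)=|E\cap(b,x)|,\qquad D(x)=A\ell^\beta-\int_{E\cap(b,x)}|u'|.
\]
Then $D(x)\ge u(x)-q\lambda\ell^\beta$ and $\ell+e(x)\le x-a$. By \eqref{ode} we have $-D'\le\gamma De'/(\ell+e)$ a.e., so $D\,(\ell+e)^\gamma$ is non-decreasing. Consequently
\[
\int_E|u'|\le A\ell^\beta\big(1-(1+|E|/\ell)^{-\gamma}\big),
\]
which is the stated bound.
\end{proof}

For $A,B\ge0$, let $N(A,B)$ be the $L^{q,r}$-norm of the function equal to $A\psi(-t)$ for $t<0$ and to $B\psi(t)$ for $t>0$. The function $N$ is symmetric, homogeneous and convex, and
\begin{equation}\label{N11}
N(1,1)=2^\gamma N(1,0)=2^\gamma\gamma\,\mathrm B(r\gamma,r)^{1/r}.
\end{equation}
The map $g\mapsto\ell^{-\gamma}g(\cdot/\ell)$ preserves the $L^{q,r}$-norm. Hence Lemma \ref{major}, (L2) and (L3) give
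\begin{equation}\label{sumN}
\|u'\|_{L^{q,r}}^p\le\sum_{j=1}^nN(A_j^-,A_j^+)^p.
\end{equation}

The two sides of a peak need not be balanced. The factor $q$ in the definition of $A_j^\pm$ compensates for this. Let $A\ge B>0$. We use the convexity of $N(A,\cdot)^p$, the inequality $2^{-\gamma p}\le1-\gamma p/2$ (valid since $\gamma p\le1$), and the convexity of $t^p$, to get
\[
\frac{N(A,B)^p}{N(1,1)^p}\le A^p-(1-2^{-\gamma p})A^{p-1}(A-B)\le A^p-\frac{\gamma p}{2}A^{p-1}(A-B)\le\frac{A^p+(\beta A+\gamma B)^p}{2}.
\]
If, say, $A=A_j^-$ and $B=A_j^+$, then $A\le m_j-\lambda_j^-$ and $\beta A+\gamma B\le m_j-\lambda_j^+$. By \eqref{height} and \eqref{sumN},
\[
\|u'\|_{L^{q,r}}^p\le\frac{N(1,1)^p}{2}\sum_{j=1}^n\Big[\big(f(y_j)-\lambda_j^-\big)^p+\big(f(y_j)-\lambda_j^+\big)^p\Big]\le\frac{N(1,1)^p}{2}\,V_p(f)^p,
\]
since these are increments of $f$ over non-overlapping intervals. By \eqref{N11}, this is \eqref{main1}. If $f$ is the characteristic function of an interval, then $V_p(f)=2^{1/p}$, and $\|u'\|_{L^{q,r}}=N(1,1)$ by \eqref{model}. So equality holds.

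\subsection{Approximation}
Suppose that absolutely continuous functions $u_k$ satisfy $\|u_k'\|_{L^{q,r}}\le K$ and converge pointwise to a function $u$ that is finite at some point. The derivatives are bounded in $L^q$, so a subsequence converges weakly in $L^q$. Then $u$ is finite and absolutely continuous, and the weak limit is $u'$. Mazur's lemma and the Fatou property in (L1) give $\|u'\|_{L^{q,r}}\le K$. We use this twice.

Since $V_p(|f|)\le V_p(f)$, we may assume $f\ge0$. As $V_p(f)<\infty$, the function $f$ is bounded, is continuous off a countable set, and has limits at $\pm\infty$. These limits vanish because $\Mb f\not\equiv\infty$.

If $f$ has compact support, the step functions $f_k(x)=f(\lfloor kx\rfloor/k)$ satisfy $V_p(f_k)\le V_p(f)$ and converge to $f$ in $L^{1/\beta}$. By \eqref{unif}, part (i) holds for $f$. In general, $f_k=f\chi_{[-k,k]}$ satisfies $V_p(f_k)\le V_p(f)$, and $\Mb f_k$ increases to $\Mb f$. This proves part (i).

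\subsection{The range of exponents}\label{necessity}
Sufficiency in part (ii) follows from part (i) and the inclusion $L^q\subset L^{q,r}$ for $r>q$.

For necessity, let $f=\sum_{j=1}^n\chi_{I_j}$, where the lengths $|I_j|$ are prescribed and the intervals are sufficiently far apart. Then $V_p(f)=(2n)^{1/p}$. On the interval of length $|I_j|$ immediately to the right of $I_j$ we have $u=\Mb\chi_{I_j}$, and so $|u'|\ge\frac\gamma4|I_j|^{-1/q}$ there. The choice $|I_j|=1$ gives $\|u'\|_{L^{q,r}}\ge c\,n^{1/q}$. The choice $|I_j|=2^j$ gives $(u')^*(t)\ge c\,t^{-1/q}$ for $1<t<2^n$, and hence $\|u'\|_{L^{q,r}}\ge c\,n^{1/r}$. Letting $n\to\infty$ we obtain $p\le\min\{q,r\}$. This completes the proof of Theorem \ref{Thm1}.

Suppose, finally, that $\|(\Mb f)'\|_X\le C\,\var(f)$ for a rearrangement invariant Banach function space $X$. The case $n=1$ gives $\|\chi_E\|_X\le C'|E|^{1/q}$ for every set $E$ of finite measure. The layer cake formula then shows that $L^{q,1}\subset X$.

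\section{Proof of Theorem \ref{Thm2}}\label{Sec3}

In this section $d\ge2$ and $0<\gamma\le\frac1{20}$, so that $q\ge20d\ge40$. Let
\[
I_0=\int_1^\infty\frac{(2\rho-1)^{d-1}}{\rho^{q+d}}\dd\rho,\qquad
I_1=2(d-1)\int_1^\infty\frac{(\rho-1)(2\rho-1)^{d-2}}{\rho^{q+d}}\dd\rho,\qquad J_0=2d\,\gamma^qI_0.
\]
Integrating the derivative of $(2\rho-1)^{d-1}\rho^{1-q-d}$ gives
\begin{equation}\label{identity}
(q-d+1)I_0+I_1=1.
\end{equation}
From $\rho\le2\rho-1\le\rho^2$ we get
\begin{equation}\label{Ibounds}
dI_0\ge\gamma,\qquad J_0\ge2\gamma^{q+1},\qquad I_1\le\frac{2(d-1)}{(q-d)^2}.
\end{equation}
We also write
\[
H=\frac{\var(f)}{2d},\qquad h(Q)=\frac1{\ell(Q)}\int_Q|f|,\qquad\sigma=\sup_Qh(Q).
\]
H\"older's inequality and the Gagliardo--Nirenberg inequality $\|f\|_{L^{d/(d-1)}}\le\frac12\prod_j|D_jf|(\R^d)^{1/d}$ (see \cite{Ni}) give
\begin{equation}\label{GN}
\sigma\le\|f\|_{L^{d/(d-1)}}\le H.
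\end{equation}
Inequality \eqref{main2} says that $\int|\nabla\Mc f|_1^q\le J_0H^q$. We prove it with a remainder.

\begin{proposition}\label{smooth}
If $f\in C^1_c(\R^d)$ is nonnegative, then
\begin{equation}\label{remainder}
\int_{\R^d}|\nabla\Mc f|_1^q\le J_0\,H^{q-1}\Big(H-\frac{H-\sigma}{4q}\Big).
\end{equation}
\end{proposition}

We first deduce the theorem. The proposition is proved in \S\S\ref{selection}--\ref{conclusion}.

\subsection{Approximation and the case of equality}
Let $0\le f\in BV(\R^d)$. Cutting off and mollifying, we find nonnegative $f_k\in C_c^1$ that converge to $f$ in $L^1\cap L^{d/(d-1)}$, with $\var(f_k)\to\var(f)$. The corresponding values of $\sigma$ converge, by H\"older's inequality. Since $1<d/\beta<d/(d-1)$, the maximal functions converge uniformly by \eqref{unif}. By weak compactness and lower semicontinuity in $L^q$, the function $\Mc f$ is weakly differentiable and \eqref{remainder} holds for $f$. For signed $f$ we apply this to $|f|$ and use $\var(|f|)\le\var(f)$. This proves \eqref{main2}.

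By \eqref{model}, characteristic functions of cubes give equality. Conversely, suppose that $f\neq0$ gives equality. Then $\var(|f|)=\var(f)$ and $\sigma=H$. The supremum defining $\sigma$ is attained at some cube $Q$, since
\[
h(Q)\le\min\big\{\|f\|_{L^{d/(d-1)}(Q)},\ \|f\|_1/\ell(Q)\big\}.
\]
By \eqref{GN}, equality holds in H\"older's inequality for $\int|f|\chi_Q$. Thus $|f|$ is a multiple of $\chi_Q$. The jump across $\partial Q$ then accounts for all of $\var(f)$, so $f$ is constant in the interior of $Q$.

\subsection{Selection of cubes}\label{selection}
Fix $0\le f\in C^1_c(\R^d)$, not identically zero, and use the notation of \S\ref{prelim}. If $Q$ is optimal at $x$, then \eqref{slope} reads
\begin{equation}\label{slopeq}
|\nabla u(x)|_1^q\le\gamma^q\,h(Q)^q\,\ell(Q)^{-d}.
\end{equation}
If $Q$ is stable and $Q'\supset Q$ is a cube, then $\mu(Q')\le\mu(Q)(\ell(Q')/\ell(Q))^\gamma$. By concavity,
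\begin{equation}\label{collar}
\mu(Q'\setminus Q)\le\gamma\,h(Q)\,\big(\ell(Q')-\ell(Q)\big).
\end{equation}

Two intersecting cubes of sides $\ell$ and $\ell'$ lie in a cube of side $\ell+\ell'$. Since $(\ell+\ell')^\gamma<\ell^\gamma+\ell'^\gamma$, it follows that two stable cubes with disjoint interiors are disjoint.

Choose $Q_0,Q_1,\dots$ inductively, so that $Q_k$ maximizes $h$ among the stable cubes whose interiors are disjoint from those of $Q_0,\dots,Q_{k-1}$. The maximum is attained, because these conditions are closed and $h(Q)\to0$ as $\ell(Q)\to\infty$. The process ends after finitely many steps, because stable cubes meet the support of $f$ and their sides are bounded below.

Put $h_k=h(Q_k)$. Let $\mc C_k$ be the family of stable cubes that meet $Q_k$ but none of $Q_0,\dots,Q_{k-1}$. Every stable cube lies in some $\mc C_k$, and $h\le h_k$ on $\mc C_k$. Let $X_k$ be the set of points that have an optimal cube in $\mc C_k$. These sets cover $\R^d$.

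\begin{lemma}\label{rough}
Every $Q\in\mc C_k$ satisfies $\ell(Q)\ge(1-\gamma)\ell(Q_k)$, and
\[
\int_{X_k}|\nabla u|_1^q\le7^d\gamma^qh_k^q.
\]
\end{lemma}

\begin{proof}
By translation, dilation and homogeneity we may assume that $Q_k=[-\frac12,\frac12]^d$ and $\mu(Q_k)=1$. Let $Q\in\mc C_k$ have side $\ell$, and let $Q'\supset Q\cup Q_k$ have side $\ell+1$. Since $h(Q)\le1$, \eqref{collar} gives $1\le\mu(Q')\le\ell+\gamma$. This is the first claim.

The stability of $Q_k$ gives $\mu(Q)\le\mu(Q')\le(\ell+1)^\gamma$. If $Q$ is optimal at $x$, then $\ell\ge|x|_\infty-\frac12$ and, by \eqref{slopeq},
\[
\gamma^{-q}|\nabla u(x)|_1^q\le\min\big\{\ell^{-d},\ (1+1/\ell)^d\,\ell^{-q}\big\}.
\]
We use the first bound when $|x|_\infty\le\frac52$ and the second one otherwise. This gives
\[
\gamma^{-q}\int_{X_k}|\nabla u|_1^q\le\Big(\frac5{1-\gamma}\Big)^d+2d\Big(\frac32\Big)^d\int_2^\infty(2s+1)^{d-1}s^{-q}\dd s\le6^d+8^d\,2^{-q}\le7^d.\qedhere
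\]
\end{proof}

From now on we normalize
\[
Q_0=[-\tfrac12,\tfrac12]^d,\qquad\mu(Q_0)=1.
\]
Then $h(Q)\le h_0=1\le\sigma$ for every stable cube $Q$.

\begin{lemma}\label{packing}
We have $H\ge1+(1-2\gamma)\sum_{k\ge1}h_k$.
\end{lemma}

\begin{proof}
Applying \eqref{collar} to a thin slab resting on a facet $F$ of $Q_k$, we find that $\int_Ff\le\gamma h_k$.

Restrict $f$ to a line $\Lambda$ parallel to the $j$-th axis. Let $t_0$ be a maximum point of $f$ on $\Lambda\cap Q_0$. If $\Lambda$ misses $Q_0$, take $t_0$ to the left of all the $Q_k$ and of the support of $f$. Then
\[
\frac12\int_\Lambda|f'|=f(t_0)+\int_{t_0}^\infty(f')_++\int_{-\infty}^{t_0}(f')_-\ge f(t_0)+\sum_{k\ge1}\Big(\max_{\Lambda\cap Q_k}f-f(s_k)-f(t_k)\Big),
\]
where the sum is over those $k$ for which $\Lambda\cap Q_k=[s_k,t_k]$ is nonempty. We bound each maximum below by the average and integrate over $\Lambda$. This gives $\frac12\int|\partial_jf|\ge1+(1-2\gamma)\sum_{k\ge1}h_k$. It remains to average over $j$.
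\end{proof}

\subsection{The core of the first family}
Let $Q\in\mc C_0$. By \eqref{collar} we have $\mu(Q_0\setminus Q)\le\gamma$. Hence
\begin{equation}\label{overlap}
\mu(Q_0\cap Q\cap Q')\ge1-2\gamma\qquad\text{for all }Q,Q'\in\mc C_0.
\end{equation}
So the cubes of $\mc C_0$ intersect pairwise. Arguing one coordinate at a time, we see that
\[
R:=\bigcap_{Q\in\mc C_0}Q=\prod_{j=1}^d[a_j,b_j]
\]
is a nonempty box inside $Q_0$. We measure how far the cubes of $\mc C_0$ can slide off $Q_0$ by
\[
\varepsilon_j=1-(b_j-a_j)\in[0,1],\qquad E=\sum_{j=1}^d\varepsilon_j.
\]

Define the auxiliary maximal function
\[
v(x)=\max\big\{G(Q):\ Q\supset R\cup\{x\}\big\}.
\]
A cube attaining this maximum is stable and meets $Q_0$, so it belongs to $\mc C_0$. The function $v$ is Lipschitz and satisfies \eqref{cone}, \eqref{slope} and \eqref{slopeq}, with the same proofs. Moreover $v=u$ on $X_0$, so that
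\begin{equation}\label{uv}
\int_{X_0}|\nabla u|_1^q\le\int_{\R^d}|\nabla v|_1^q.
\end{equation}

Let $T=\max v\ge1$, and let $P\in\mc C_0$ be a cube with $G(P)=T$. Its side $L$ is at least $1$, because $T=h(P)L^{1-\gamma}\le L^{1-\gamma}$. Since $P\supset R$, some cube of side $L+\max_j\varepsilon_j$ contains $P\cup Q_0$. The stability of $Q_0$ gives $TL^\gamma\le(L+\max_j\varepsilon_j)^\gamma$, and hence
\begin{equation}\label{Tbound}
T-1\le\frac{\gamma\min\{1,E\}}{L}.
\end{equation}

The next two lemmas estimate the two sides of \eqref{main2} in terms of $T$ and $E$.

\begin{lemma}\label{cost}
We have $H\ge T+(1-4\gamma)E/d$.
\end{lemma}

\begin{proof}
We start from
\begin{equation}\label{lines}
dH\ge\sum_{j=1}^d\int\max_\Lambda f\dd\Lambda,
\end{equation}
where the $j$-th integral is over the lines parallel to the $j$-th axis.

\smallskip

\noindent{\it Step 1. Lines that meet $Q_0$.} Fix $j$ and $Q,Q'\in\mc C_0$. Let $1-\eta$ be the length of the $j$-th side of the box $B=Q_0\cap Q\cap Q'$. Let $B'$ be the box obtained by replacing that side with $[-\frac12,\frac12]$. The set $B'\setminus B$ consists of at most two slabs, of total thickness $\eta$. Each of them rests on the outer side of a facet of $Q$ or $Q'$. By \eqref{collar}, $\mu(B'\setminus B)\le\gamma\eta$.

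By \eqref{overlap}, the lines that meet $B$ contribute at least
\[
\frac{\mu(B)}{1-\eta}\ge\mu(B)+(1-2\gamma)\eta
\]
to the $j$-th integral. The other lines that meet $Q_0$ contribute at least $\mu(Q_0\setminus B')\ge1-\mu(B)-\gamma\eta$. The supremum of $\eta$ over all pairs $Q,Q'$ is $\varepsilon_j$. So the lines that meet $Q_0$ contribute at least $d+(1-3\gamma)E$ to \eqref{lines}.

\smallskip

\noindent{\it Step 2. Lines that miss $Q_0$.} Of the $d$ lines through a point outside $Q_0$, at least $d-1$ miss $Q_0$. Bounding each maximum below by the average over $\Lambda\cap P$, we see that these lines contribute at least
\[
(d-1)\,\frac{\mu(P\setminus Q_0)}L\ge(d-1)\,\frac{TL^\gamma-1}L.
\]
By \eqref{Tbound},
\[
TL^\gamma-T\ge\gamma\log L\ge\gamma\,\frac{L-1}L\ge(L-1)(T-1).
\]
So this contribution is at least $(d-1)(T-1)$.

Adding the two contributions gives $dH\ge dT+(1-3\gamma)E-(T-1)$. The lemma follows, since $T-1\le\gamma E$.
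\end{proof}

\begin{lemma}\label{gain}
We have
\[
\int_{\R^d}|\nabla v|_1^q\le J_0\,T^qe^{3E}\Big(1+\frac E{2\gamma}\Big).
\]
\end{lemma}

\begin{proof}
For $\rho\ge1$ let $C_\rho=\prod_j[b_j-\rho,a_j+\rho]$. This is the union of the cubes of side $\rho$ that contain $R$. A cube that contains $R$ and a point of $\partial C_\rho$ has side at least $\rho$. In this proof, optimal cubes are those that are optimal for $v$.

\smallskip

\noindent{\it Step 1. The box $C_1$.} The side $\ell$ of a cube in $\mc C_0$ satisfies $\ell\ge\max_j(1-\varepsilon_j)\ge1-E/d$, and $\ell\ge\frac12$ by Lemma \ref{rough}. Hence $\log(1/\ell)\le(1-\ell)/\ell\le2E/d$, and \eqref{slopeq} gives $|\nabla v|_1^q\le\gamma^qe^{2E}$.

The cube $P$ contains a unit cube that contains $R$. This unit cube lies in $C_1$, and $v=T$ on it. Since $|C_1|=\prod_j(1+\varepsilon_j)\le e^E$, we obtain from \eqref{Ibounds} that
\begin{equation}\label{inside}
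\int_{C_1}|\nabla v|_1^q\le\gamma^qe^{2E}(e^E-1)\le J_0\,e^{3E}\,\frac E{2\gamma}.
\end{equation}

\smallskip

\noindent{\it Step 2. A differential inequality outside $C_1$.} Up to a null set, the complement of $C_1$ is the union of the $2d$ regions swept out by the facets of $C_\rho$. They are all treated in the same way, so consider
\[
\Gamma=\{(a_1+\rho,x'):\ \rho\ge1,\ x'\in F_\rho\},\qquad F_\rho=\prod_{k=2}^d[b_k-\rho,a_k+\rho].
\]
We identify $F_\rho$ with the corresponding facet of $C_\rho$. Let $w=v^q$ and $Y(\rho)=\int_{F_\rho}w$. On $F_\rho$, \eqref{slope} gives
\[
|\nabla v|_1^q\le\Big(\frac{\gamma v}\rho\Big)^{q-1}|\nabla v|_1=\frac{\gamma^q}d\,\rho^{1-q}\,|\nabla w|_1.
\]
Therefore
\begin{equation}\label{defW}
\int_\Gamma|\nabla v|_1^q\le\frac{\gamma^q}d\,W,\qquad\text{where}\quad W:=\int_1^\infty\rho^{1-q}\int_{F_\rho}|\nabla w|_1\dd x'\dd\rho.
\end{equation}

By its definition, $v$ is non-decreasing in $x_k$ for $x_k\le b_k$ and non-increasing in $x_k$ for $x_k\ge a_k$. In particular $\partial_1w\le0$ on $\Gamma$. Let $k\ge2$, and let $\Lambda$ be a maximal segment in $F_\rho$ parallel to the $k$-th axis. Then $\int_\Lambda|\partial_kw|$ equals $2\max_\Lambda w$ minus the values of $w$ at the two endpoints of $\Lambda$. The same endpoint values appear in $Y'$, which equals $\int_{F_\rho}\partial_1w$ plus the integral of $w$ over the relative boundary of $F_\rho$. Thus, for a.e. $\rho$,
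\begin{equation}\label{facet}
\int_{F_\rho}|\nabla w|_1=-Y'(\rho)+2\sum_{k=2}^d\int\max_\Lambda w\dd\Lambda.
\end{equation}
Here $\dd\Lambda$ is $(d-2)$-dimensional measure on the family of segments; for $d=2$ there is a single segment.

An optimal cube at a maximum point of $w$ on $\Lambda$ contains $R$ and has side at least $\rho$. It therefore contains a subsegment of $\Lambda$ of length $\rho$, on which $w=\max_\Lambda w$. Hence $\int_\Lambda w\ge\rho\max_\Lambda w$.

This can be improved for segments that meet $F_\rho^0=[\frac12-\rho,\rho-\frac12]^{d-1}\subset F_\rho$. Each point of $F^0_\rho$ lies, together with $Q_0$, in a cube of side $\rho+\varepsilon_1$. So $w\ge(\rho+\varepsilon_1)^{-d}\ge e^{-dE}\rho^{-d}$ on $F_\rho^0$. If $\Lambda$ meets $F_\rho^0$, the intersection has length $2\rho-1$, and hence
\[
\int_\Lambda w\ge\rho\max_\Lambda w+(\rho-1)\,e^{-dE}\rho^{-d}.
\]
For each $k$, these segments have measure $(2\rho-1)^{d-2}$. Inserting these bounds in \eqref{facet}, we get
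\[
\int_{F_\rho}|\nabla w|_1\le-Y'(\rho)+\frac{2(d-1)}\rho\Big(Y(\rho)-e^{-dE}(\rho-1)(2\rho-1)^{d-2}\rho^{-d}\Big).
\]
We multiply by $\rho^{1-q}$ and integrate by parts. There is no boundary term at infinity, since $Y(\rho)\le T^q(2\rho)^{d-1}$. The result is
\begin{equation}\label{W1}
W\le Y(1)-(q-2d+1)\int_1^\infty\rho^{-q}\,Y(\rho)\dd\rho-e^{-dE}I_1.
\end{equation}

\smallskip

\noindent{\it Step 3. A lower bound for $Y$.} Consider the map from $F_1$ onto $F_\rho$ that is affine and increasing in each coordinate. It moves each point by at most $\rho-1$ in the norm $|\cdot|_\infty$. Optimal cubes at points of $F_1$ have side at least $1$. By \eqref{cone}, the value of $w$ at the image of a point is at least $\rho^{-d}$ times its value at that point. The Jacobian of the map is
\[
\prod_{k=2}^d\Big(2\rho-1-\frac{2(\rho-1)\varepsilon_k}{1+\varepsilon_k}\Big)\ge(2\rho-1)^{d-1}-2E(\rho-1)(2\rho-1)^{d-2}.
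\]
It follows that
\[
\int_1^\infty\rho^{-q}\,Y(\rho)\dd\rho\ge Y(1)\Big(I_0-\frac{EI_1}{d-1}\Big).
\]
Since $0<q-2d+1\le q$, we deduce from \eqref{W1} and \eqref{identity} that
\begin{equation}\label{W2}
W\le Y(1)\Big(dI_0+I_1+\frac{qEI_1}{d-1}\Big)-e^{-dE}I_1.
\end{equation}

\smallskip

\noindent{\it Step 4. Conclusion.} Put $Z=T^qe^E$. Then $Y(1)\le Z$, and $Z\le e^{(d+1)E}$ by \eqref{Tbound}. Hence $e^{-dE}\ge Z\,(1-(2d+1)E)$, and \eqref{W2} becomes
\[
W\le Z\Big(dI_0+\Big(\frac q{d-1}+2d+1\Big)EI_1\Big).
\]
By \eqref{Ibounds}, and since $2/q\le\gamma$,
\[
\Big(\frac q{d-1}+2d+1\Big)I_1\le\frac{2q+4d^2}{(q-d)^2}\le\frac{\gamma+4\gamma^2}{(1-\gamma)^2}\le2\gamma\le2dI_0.
\]
Thus $W\le Z\,dI_0(1+2E)\le T^qe^{3E}\,dI_0$. Summing \eqref{defW} over the $2d$ regions, we obtain
\[
\int_{\R^d\setminus C_1}|\nabla v|_1^q\le J_0\,T^qe^{3E}.
\]
Together with \eqref{inside} and $T\ge1$, this proves the lemma.
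\end{proof}

\subsection{Proof of Proposition \ref{smooth}}\label{conclusion}
Let $\xi=E/d\in[0,1]$, so that $E=q\gamma\xi$. We use Bernoulli's inequality, convexity in $\xi$, and the bounds $\gamma\le\frac1{20}$ and $T\le\frac{21}{20}$, to get
\[
\Big(T^qe^{3E}\Big(1+\frac E{2\gamma}\Big)\Big)^{1/q}\le Te^{3\gamma\xi}\Big(1+\frac\xi2\Big)\le T+\frac{21}{20}\Big(\frac32\,e^{3/20}-1\Big)\xi\le T+0.78\,\xi=:H_0.
\]
By \eqref{uv} and Lemma \ref{gain}, $\int_{X_0}|\nabla u|_1^q\le J_0H_0^q$.

Lemma \ref{cost} gives $H\ge T+0.8\,\xi$, that is, $\xi\le50(H-H_0)$. By \eqref{Tbound}, $T-1\le d\xi/20$. Hence
\[
H-1=(H-H_0)+(T-1)+0.78\,\xi\le\Big(40+\frac{5d}2\Big)(H-H_0)\le2q\,(H-H_0).
\]
Since $H_0^q\le H^{q-1}H_0$, we conclude that
\begin{equation}\label{first}
\int_{X_0}|\nabla u|_1^q\le J_0H^{q-1}\Big(H-\frac{H-1}{2q}\Big).
\end{equation}

The gain in \eqref{first} pays for the other families. Lemma \ref{packing} gives $\sum_{k\ge1}h_k\le2(H-1)$. Since $h_k\le1$, it also gives $H\ge(2-2\gamma)h_k\ge1.9\,h_k$ for each $k\ge1$. By Lemma \ref{rough} and \eqref{Ibounds},
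\[
\sum_{k\ge1}\int_{X_k}|\nabla u|_1^q\le J_0\,\frac{7^d}{2\gamma}\sum_{k\ge1}h_k^q\le J_0\,\frac{7^d}{\gamma\,(1.9)^{q-1}}\,H^{q-1}(H-1).
\]
Now $7^d\le7^{q/20}\le(1.2)^q$ and $1/\gamma\le q/2$, while $2q^2(1.2)^q\le(1.9)^{q-1}$ for $q\ge40$. So the right side is at most $J_0H^{q-1}(H-1)/(4q)$. Adding this to \eqref{first} and recalling that $\sigma\ge1$, we obtain \eqref{remainder}. This completes the proofs of Proposition \ref{smooth} and Theorem \ref{Thm2}.

\section{Proof of Theorem \ref{Thm3}}\label{Sec4}

Fix $d\ge4$ and let $\gamma\to0$. The constants in this section depend only on $d$. Let $B_1$ be the closed unit ball, $\omega=|B_1|$ and
\[
\tau=\gamma^{2/(d-1)}.
\]
The hypothesis $d\ge4$ ensures that $\gamma\log(1/\gamma)=o(\tau)$. We work with
\[
u(x)=\sup_{B(z,r)\ni x}r^{-\gamma}\mu(B(z,r))=\omega^{\gamma/d}\,\Mb f(x).
\]
For the two functions $f$ considered below, the supremum is attained and $u$ is Lipschitz, as in \S\ref{prelim}.

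\subsection{An upper bound for the ball}
Let $f=\chi_{B_1}$. Let $x$ be a point with $\nabla u(x)\neq0$, and let $B=B(z,r)$ be optimal at $x$. Since $u\ge u(x)$ on $B$, we have $x=z+re$ for some unit vector $e$, and $\nabla u(x)=-|\nabla u(x)|\,e$. The ball $B$ meets $B_1$, so $|x|\le1+2r$. Comparison with a ball of radius $r+1$ containing $B\cup B_1$ gives $r^{d-\gamma}\ge(r+1)^{-\gamma}$, and so $r\ge\frac12$.

For $0\le\eta<1$ and $t>0$, the ball $B^t$ with center $z+\frac12(1+\eta)te$ and radius $r+\frac12(1-\eta)t$ contains $x+te$. At $t=0$, the normal velocity of its boundary at the point $z+r\nu$ is $\frac12\big(1-\eta+(1+\eta)\,\nu\cdot e\big)$. This is at least $-\eta$, and it is negative only if $1+\nu\cdot e<2\eta$. Hence $|B\setminus B^t|\le C\eta^{(d+1)/2}r^{d-1}t+o(t)$. Using $B^t$ as a competitor at $x+te$, we find
\[
|\nabla u(x)|\le r^{-\gamma}\Big(\frac{\gamma(1-\eta)}2\,\frac{\mu(B)}r+C\eta^{(d+1)/2}r^{d-1}\Big).
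\]
Note that $\mu(B)\le\omega\min\{1,r\}$. If $r\le2$, we take $\eta=c\tau$ with $c$ small and get $|\nabla u(x)|\le\frac{\gamma\omega}2(1-\frac{c\tau}2)r^{-\gamma}$. If $r>2$, we take $\eta=0$ and get $|\nabla u(x)|\le\frac{\gamma\omega}2r^{-1-\gamma}$. Since $r\ge\frac12\max\{1,|x|-1\}$, it follows that
\[
\int|\nabla u|^q\le C\Big(\frac{\gamma\omega}2\Big)^q\Big(\big(1-\tfrac{c\tau}2\big)^q+2^{-q}\Big).
\]
As $C^{1/q}=1+O(\gamma)$ and $|Df|(\R^d)=d\omega$, there is $c_0>0$ such that, for small $\gamma$,
\begin{equation}\label{ball}
\frac{\|\nabla u\|_{L^q}}{|Df|(\R^d)}\le\frac\gamma{2d}\,(1-c_0\tau).
\end{equation}

\subsection{A better competitor}
We add a spike at one boundary point of the ball. Fix a unit vector $e$, and let
\[
\theta=\frac{c_0\tau}2,\qquad s=\gamma,\qquad a=\frac{\theta s}3,\qquad f=\chi_{B_1}+K\gamma\,a^{1-d}\chi_{B(-(1-a)e,\,a)}.
\]
The constant $K$ is chosen below. The spike has mass $m=K\gamma a\omega$, and $|Df|(\R^d)=d\omega(1+K\gamma)$. Clearly $u\ge\omega+m$ on $B_1$. We claim that every unit vector $\nu$ with $|\nu-e|\le a$ satisfies
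\begin{equation}\label{claim}
u\big((1+s)\nu\big)\le(\omega+m)\Big(1+\frac{(1-\theta)s}2\Big)^{-\gamma}.
\end{equation}

Let $B=B(z,r)$ contain $x=(1+s)\nu$, and write $2r=2+s-b$. We must bound $r^{-\gamma}\mu(B)$ by the right side of \eqref{claim}. This is immediate if $b\le\theta s$, so assume that $b>\theta s=3a$. The distance from $x$ to the spike is at least $2+s-3a>2r$. Hence $\mu(B)=|B\cap B_1|$. If $r\le\frac12$, then $r^{-\gamma}\mu(B)\le\omega/2$ and we are done.

Assume then that $r>\frac12$, so that $b<1+s$. Let $\kappa=\min\{1,b/s\}$. We have $|z|\ge1+s-r=\frac12(s+b)$. If $\zeta$ is a unit vector with $\zeta\cdot z\le-(1-\frac\kappa4)|z|$, then
\[
\max_{y\in B}\,y\cdot\zeta=r+z\cdot\zeta\le1-b+\frac{(s+b)\kappa}8\le1-\frac{3b}4.
\]
So the points $t\zeta$ with $1-\frac{3b}4<t<1$ lie in $B_1\setminus B$, and $|B_1\setminus B|\ge c\,b\,\kappa^{(d-1)/2}$. Choose $C_1$ so large that, for small $\gamma$, this is at least $2\omega\gamma b$ whenever $b\ge C_1\tau s$. If instead $b<C_1\tau s=6C_1a/c_0$, then $m\ge2\omega\gamma b$, provided we take $K=12C_1/c_0$. In both cases, since $m\le\omega$ for small $\gamma$,
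\[
\mu(B)\le\omega+m-2\omega\gamma b\le(\omega+m)(1-\gamma b).
\]
On the other hand,
\[
r^{-\gamma}=\Big(1+\frac s2\Big)^{-\gamma}\Big(1+\frac b{2r}\Big)^\gamma\le\Big(1+\frac s2\Big)^{-\gamma}(1+\gamma b).
\]
Multiplying the last two bounds proves \eqref{claim}.

By \eqref{claim}, along each segment $\{t\nu:1\le t\le1+s\}$ with $|\nu-e|\le a$, the function $u$ drops by at least $\frac{\gamma\omega}2(1-\theta)(1-s)s$. Jensen's inequality on these segments gives
\[
\|\nabla u\|_{L^q}\ge\frac{\gamma\omega}2\,(1-\theta)(1-s)\,\big(c\,a^{d-1}s\big)^{1/q}.
\]
The last factor is $1-O(\gamma\log(1/\gamma))$. Therefore
\[
\frac{\|\nabla u\|_{L^q}}{|Df|(\R^d)}\ge\frac\gamma{2d}\Big(1-\frac{c_0\tau}2-o(\tau)\Big).
\]
For small $\gamma$ this exceeds the bound \eqref{ball}, which proves Theorem \ref{Thm3}.

\end{document}
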